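# Alphabet Reduction for Reconfiguration with Optimal Gap and Polynomial Alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that 2-CSP Reconfiguration is PSPACE-hard with perfect completeness and soundness $1/2+\varepsilon$ over an alphabet of size $O(\varepsilon^{-8})$. The previous route to this optimal soundness gives an alphabet exponential in a power of $1/\varepsilon$. Our proof extends to every arity and does not use the PCP theorem. We also show that alphabet size $\Omega(\varepsilon^{-2})$ is necessary unless NP = PSPACE. Finally, we give a linear-size alphabet reduction to three symbols that loses a factor of 2744 in the gap.

## 1. Introduction

An instance of $k$-CSP Reconfiguration consists of variables over an alphabet of size $W$, a list of constraints, and two satisfying assignments. Each constraint involves $k$ distinct variables, and several constraints may involve the same variables. The *value* of an assignment is the fraction of constraints it satisfies.

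A *reconfiguration sequence* goes from the first given assignment to the second, changing one variable at a time. Let $\mathrm{opt}$ be the maximum, over all such sequences, of the minimum value along the sequence. We write $\mathrm{Gap}_k(W,\beta)$ for the problem of distinguishing $\mathrm{opt}=1$ from $\mathrm{opt}<\beta$.

### Previous results

Ohsaka's alphabet reduction [O24a] maps 2-CSP instances over any constant alphabet to instances over an alphabet of size $W_0=36^4$. It preserves $\mathrm{opt}=1$ and turns $\mathrm{opt}<1-\varepsilon$ into $\mathrm{opt}<1-\kappa\varepsilon$, where $\kappa=8000^{-4}$. Composing it with [O23] gives $W_0=3$, at a further loss in $\kappa$.

PSPACE-hardness for some constant gap was proved in [HO24, GKMRW] using PCPs of proximity. For arity two and large alphabets, soundness $0.9942$ follows from [O24b], and $0.9+\varepsilon$ was obtained in [GMWZ].

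The strongest result is due to Hirahara and Ohsaka [HO26]. For all $k\ge2$ and $\varepsilon>0$, there is a $W$ such that $\mathrm{Gap}_k(W,2^{1-k}+\varepsilon)$ is PSPACE-hard. They also place soundness $2^{1-k}-\varepsilon$ in NP. For $k=2$, that case is solvable in polynomial time [GKMRW].

The alphabet in [HO26] has size $2^{\Theta(t)}$, where $t$ is the length of a direct product. The direct-product errors decay as inverse powers of $t$, so this route gives an alphabet exponential in a power of $1/\varepsilon$. I know of no earlier polynomial bound.

### New results

**Theorem 1.** There is an absolute constant $C$ such that $\mathrm{Gap}_k(W,2^{1-k}+\varepsilon)$ is PSPACE-hard for all fixed $k\ge2$, $0<\varepsilon<1/2$ and $W\ge C(k^2/\varepsilon)^8$.

Deciding whether $\mathrm{opt}=1$ is in PSPACE. Theorem 1 therefore gives the following alphabet reduction.

**Corollary.** For every sufficiently large $W_0$, there is a polynomial-time reduction from 2-CSP Reconfiguration over arbitrary alphabets to alphabet size $W_0$ such that
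$$\mathrm{opt}=1\Rightarrow \mathrm{opt}'=1,\qquad \mathrm{opt}<1\Rightarrow \mathrm{opt}'<\tfrac12+O(W_0^{-1/8}).$$

Thus Ohsaka's theorem holds with $\kappa=1/2-O(W_0^{-1/8})$, and the input needs no gap. An inverse-polynomial error term in the soundness is unavoidable, unless NP = PSPACE:

**Theorem 2.** For every fixed $W$, $\mathrm{Gap}_2\big(W,\frac12+\frac1{40\sqrt W}\big)$ is in NP.

So, if NP ≠ PSPACE, the least alphabet size $W(\varepsilon)$ giving PSPACE-hardness at soundness $1/2+\varepsilon$ satisfies
$$\Omega(\varepsilon^{-2})\le W(\varepsilon)\le O(\varepsilon^{-8}).$$
The exact exponent remains open.

Our last result improves both explicit constants of [O24a].

**Theorem 3.** For every fixed $W$, there is a polynomial-time, linear-size reduction from 2-CSP Reconfiguration with alphabet size $W$ to alphabet size $3$. It preserves $\mathrm{opt}=1$ and satisfies $1-\mathrm{opt}'\ge(1-\mathrm{opt})/2744$.

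Alphabet size two is impossible unless P = PSPACE [GKMP].

### Approach and credits

For Theorem 1, we encode the configurations of a machine in a code whose local views consist of $O(1)$ elements of $\mathbb F_p$. The views overlap in an expanding pattern. We do not need local testability. Instead, we show that along any sequence of high value, a majority of the views always follows a reachable configuration.

Tracking a majority along the sequence is also central to [HO26]. The idea of using minors and algebraic curves to obtain many functions that are affine along well-spread directions is due to Mao [Mao]. Lemma 5 is a version of that construction. The main new step is a way to compute on this code with constant-dimensional views (Sections 3–5).

Theorem 2 combines random switching orders with a local-versus-global correlation argument in the style of [BRS]. Theorem 3 uses redundant copies and selectors, as in [GKMRW], together with standard dictatorship tests [OD].

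## 2. The code

Fix a prime $p\ge17$, and put $\mathbb F=\mathbb F_p$ and $\lambda=6/p$. A random vector or subspace in an $\mathbb F$-vector space is *spread* if every nonzero linear form vanishes on it with probability at most $\lambda$.

**Lemma 4.** Let $K_\omega$ be a spread random subspace of a finite $\mathbb F$-vector space $V$. Let $h_\omega:V\to\{0,1\}$ be invariant under translation by $K_\omega$, and put $h=\mathbb E_\omega h_\omega$. Then $\mathbb E h^2\le(\mathbb Eh)^2+\lambda\,\mathbb Eh$.

*Proof.* The Fourier coefficient $\hat h_\omega(\xi)$ is zero unless the form $\xi$ vanishes on $K_\omega$. By Cauchy–Schwarz, $|\hat h(\xi)|^2\le\lambda\,\mathbb E_\omega|\hat h_\omega(\xi)|^2$ for $\xi\neq0$. Sum over $\xi$ and apply Parseval's identity. ∎

For a multiset $D\subseteq\mathbb F^m$, let $\mathcal F$ be the space of polynomials $g\in\mathbb F[X_1,\dots,X_m]$ such that $g(X+\tau d)$ has degree at most one in $\tau$ for every $d\in D$. This space contains the constants and is closed under the formal partial derivatives $\partial_j$. For $g\in\mathcal F$ and $d\in D$,
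$$g(x+d)-g(x)=\sum_j d_j\,\partial_jg(x).\tag{1}$$

We use the following published fact.

**Fact** [GS, SAKSD]. For every $i\ge1$, there is a function field over $\mathbb F_{p^2}$ of genus less than $p^i$ with a rational place $P_\infty$ and $n=(p-1)p^i$ other rational places. For $a<n$, let $\mathcal C(a)$ be the code obtained by evaluating $\mathcal L(aP_\infty)$ at those $n$ places. For fixed $p$, a generator matrix of $\mathcal C(a)$ is computable in time $\mathrm{poly}(n)$.

By Riemann–Roch, $\dim\mathcal C(a)>a-p^i$. A nonzero word of $\mathcal C(a)$ has at most $a$ zeros. If $2a<n$, the coordinatewise product of two words of $\mathcal C(a)$ lies in $\mathcal C(2a)$.

**Lemma 5.** Given $r\ge1$, one can construct in time $2^{O_p(r)}$ an integer $m$ with $r\le m=O_p(r)$, a multiset $D\subseteq\mathbb F^m$ of size $O_p(r)$, and a polynomial $f\in\mathcal F$ of degree $r$ such that:

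1. a uniform element of $D$ is spread;
2. $\partial_j^2f=0$ for $j\le r$, and $\partial_1\cdots\partial_rf=1$.

*Proof.* Take the least $i\ge1$ with $p^i\ge r$. By Gaussian elimination and reordering of positions, find $c_1,\dots,c_r\in\mathcal C(2p^i)$ with $c_a(b)=\mathbf 1[a=b]$ for $a,b\le r$. For each position $j\le n$, put
$$Q_j=\big(c_a(j)c_b(j)\big)_{a,b\le r}.$$
These matrices have rank at most one, and $Q_1,\dots,Q_r$ are the diagonal matrix units.

Let $\mathcal X$ be their $\mathbb F_{p^2}$-span. Choose an $\mathbb F$-basis $B_1,\dots,B_m$ of $\mathcal X$ beginning with $Q_1,\dots,Q_r$, so that $r\le m\le2n$. Identify $\mathcal X$ with $\mathbb F^m$, and let $D$ be the multiset
$$D=\{\beta Q_j:\beta\in\mathbb F_{p^2},\ j\le n\}.$$

A nonzero $\mathbb F$-linear form on $\mathcal X$ equals $\mathrm{Tr}\circ\Lambda$ for a nonzero $\mathbb F_{p^2}$-linear form $\Lambda$. The word $(\Lambda(Q_j))_j$ is nonzero. It is a linear combination of the products $c_ac_b$, so it lies in $\mathcal C(4p^i)$. Hence the form vanishes on at most a $4/(p-1)+1/p\le\lambda$ fraction of $D$.

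Choose an $\mathbb F$-linear map $\theta:\mathbb F_{p^2}\to\mathbb F$ with $\theta(1)=1$. Obtain $f$ by applying $\theta$ to the coefficients of $\det(\sum_jX_jB_j)$. A determinant is affine along every matrix of rank at most one. Thus $f\in\mathcal F$, and $\partial_j^2f=0$ for $j\le r$.

The polynomial $f$ is homogeneous of degree $r$, and its coefficient of $X_1\cdots X_r$ is $1$. This gives $\partial_1\cdots\partial_rf=1$. Laplace expansion with stored minors computes $f$ in time $2^{O_p(r)}$. ∎

From now on, $D$ is as in Lemma 5.

**Lemma 6.** A nonzero $g\in\mathcal F$ vanishes on at most a $7/p$ fraction of $\mathbb F^m$.

*Proof.* The multiset $D$ contains a basis, and $g$ is multilinear in that basis. So the support $S$ of $g$ has density $\alpha>0$. For uniform $x\in\mathbb F^m$, $\tau\in\mathbb F$ and $d\in D$,
$$\alpha(1-1/p)\le\Pr[x\in S,\ x+\tau d\in S]=\sum_\xi|\hat{\mathbf 1}_S(\xi)|^2\Pr[\xi(d)=0]\le\alpha^2+\lambda\alpha.$$
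The first inequality holds because $g$ is affine along $d$. Therefore $\alpha\ge1-7/p$. ∎

## 3. A machine that computes on codewords

The machine has $M>m$ registers, whose *content* is $G=(G_0,\dots,G_{M-1})\in\mathcal F^M$. A *program* is a finite directed graph. Its vertices are *states*, and each edge carries one of the following instructions.

- **Affine:** $G\leftarrow TG+c$, where $T\in GL_M(\mathbb F)$ and $c\in\mathbb F^M$.
- **Gradient:** $G_j\leftarrow G_j+\sigma\,\partial_jG_0$ for all $1\le j\le m$, where $\sigma\in\{1,-1\}$.
- **Test:** leave $G$ unchanged, provided that $G_0$ equals a specified constant $b$. Otherwise the instruction cannot be executed.

The *configuration graph* is the undirected graph on pairs (state, content) whose edges are executions of single instructions.

**Lemma 7.** Fix a language in PSPACE. There is a finite directed graph, independent of $p$ and of the input, with the following property. For fixed $p$ and an input of length $n$, one can compute in polynomial time:

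- the data of Lemma 5 and a number $M$, with $m,M=O_p(\log n)$;
- instructions for the edges of the graph;
- start and target configurations that are connected if and only if the input is in the language.

*Proof.* The language is decided by a fixed deterministic machine with $2^\ell$ bits of random-access memory, where $\ell=O(\log n)$, and a constant number of binary work tapes of length $O(\ell)$. Initially the memory holds the input, and a work tape holds $\ell$ in unary. Before accepting, the machine clears its memory and work tapes. We simulate this machine.

*Memory.* Apply Lemma 5 with $r=2\ell$. For $S\subseteq[r]$, write $\partial_S=\prod_{j\in S}\partial_j$. For an address $a\in\{0,1\}^\ell$, put $S_a=\{2j-a_j:j\in[\ell]\}$. Represent the memory bits $(b_a)$ by
$$F=\sum_a b_a\,\partial_{S_a}f.$$
If $a'\neq a$, then $S_{a'}$ meets $[r]\setminus S_a$. Lemma 5 therefore gives
$$\partial_{[r]\setminus S_a}F=b_a.\tag{2}$$

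*Registers.* We use the register $G_0$, the block $Z=(G_1,\dots,G_m)$, and a further block $H=(H_1,\dots,H_{\ell+1})$. All of these are zero between simulated steps. We also use one register for $f$, one for $F$, and a block of constant-valued registers for each work tape.

The following operations are affine instructions: cyclically shifting a block, swapping two fixed registers, adding or subtracting one fixed register to or from another, and adding $\pm1$ to a register. The first register of a block serves as its head. To read a bit at a head, swap it into $G_0$, branch on the tests $G_0=0$ and $G_0=1$, and swap it back. This implements the work tapes, including the counters used below.

*One derivative.* Given $j$ on a work tape, we perform $H_2\leftarrow H_2\pm\partial_jH_1$ as follows. Swap $H_1$ with $G_0$, apply the gradient instruction, and shift $Z$ by $j-1$ places. Add its head to $H_2$, or subtract it. Then undo the shifts, the gradient and the swap.

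*Several derivatives.* Let $g\in\{f,F\}$ and $|S|=\ell$. Add $g$ to $H_1$. For each $j\in S$, perform $H_2\leftarrow H_2+\partial_jH_1$ and shift $H$ so that $H_2$ becomes the head. The head now holds $\partial_Sg$. After using this value, clear $H$ by performing the inverse operations in reverse order, as in [Ben].

By (2), this procedure lets us read a memory bit. To change the bit at address $a$, add $\pm\partial_{S_a}f$ to $F$. All loops are controlled by work-tape counters, so the program graph is fixed. The target configuration has the accepting state, and all its registers are zero except the one holding $f$.

Every configuration has at most one successor, and the target has none. Hence the property "the run from this configuration reaches the target" is preserved in both directions along every edge. Undirected connectivity is therefore equivalent to acceptance, as in [LP]. ∎

## 4. The constraint system

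In Sections 4 and 5, $O(\cdot)$ hides only absolute constants, including the size of the program graph for one fixed PSPACE-complete language.

Replace each instruction $s\to t$ by a path $s\to s_1\to s_2\to t$ with two new states. The middle edge carries the instruction, and the other two carry the identity affine instruction. This preserves connectivity between the old configurations and removes loops.

### Seeds

A *seed* is a pair $\omega=(d,v)$. Here $d\in D$ is uniform, and $v\in\mathbb F^M$ has $v_j=d_j$ for $1\le j\le m$. The other coordinates of $v$, including $v_0$, are independent and uniform. Thus $v$ is spread, and so is $T^\top v$ for every invertible $T$.

Let $e_0$ be the unit vector of register $0$. For each state $s$, define a subspace $U_s\subseteq\mathbb F^M$, depending on $\omega$, as follows.

- At the tail of a middle affine instruction with matrix $T$, put $U_s=\mathrm{span}(v,T^\top v)$.
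- At both ends of a gradient or test instruction, put $U_s=\mathrm{span}(v,e_0)$.
- At every other state, put $U_s=\mathrm{span}(v)$.

### Points and variables

A *point* is $z=(x,(y_s)_s)$, with $x\in\mathbb F^m$ and one vector $y_s\in\mathbb F^M$ for each state. A point and a seed determine the CSP variable
$$u(z,\omega)=(\omega,L,(Y_s)_s),\qquad L=x+\mathbb Fd,\quad Y_s=U_s+\mathbb Fy_s.$$
Let $\mu$ be the distribution of this variable for a uniform point and an independent seed. Every variable has measure at most $1/p$, because $v_0$ is uniform.

For a set $X$ of variables, put $X(z)=\Pr_\omega[u(z,\omega)\in X]$. The variable $u(z,\omega)$ is unchanged when $z$ is translated by the spread subspace $\mathbb Fd\times\prod_sU_s$. Lemma 4 gives
$$\mathbb E_zX(z)=\mu(X),\qquad \mathrm{Var}_zX(z)\le\lambda.\tag{3}$$

### Views

An *$s$-view* at $u$ is a function $\phi:L\times Y_s\to\mathbb F$ that is affine in its first argument and linear in its second. Its *value at $z$* is $\phi(x,y_s)$. The *honest* $s$-view of a content $G$ is
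$$(x,y)\mapsto\sum_j y_jG_j(x).$$

Conditioned on $u$, the coordinates $x$ and $y_s$ are independent, and $x$ is uniform on $L$. The vector $y_s$ is uniform on $Y_s\setminus U_s$, or on $Y_s$ if $Y_s=U_s$. A nonzero view restricts to a nonzero linear form for all but a $1/p$ fraction of $x\in L$. Hence, for distinct $s$-views $\phi,\phi'$ at $u$,
$$\Pr[\phi\text{ and }\phi'\text{ have the same value at }z\mid u]\le\frac1p+\frac1{p-1}\le\frac3p.\tag{4}$$

For an instruction $s\to t$, call a pair of views $(\phi_s,\phi_t)$ *legal* if the following equations hold for all $x\in L$.

- **Affine:** $\phi_t(x,v)=\phi_s(x,T^\top v)+\langle c,v\rangle$.
- **Gradient:** $\phi_t(x,e_0)=\phi_s(x,e_0)$ and $\phi_t(x,v)=\phi_s(x,v)+\sigma\big(\phi_s(x+d,e_0)-\phi_s(x,e_0)\big)$.
- **Test:** $\phi_t(x,e_0)=\phi_s(x,e_0)=b$ and $\phi_t(x,v)=\phi_s(x,v)$.

The honest views before and after an execution form a legal pair. For gradient instructions, this follows from (1).

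### Labels

Form the undirected *phase graph* by replacing each instruction with a path of length seven. Its six inner vertices are said to lie *on* that instruction. A label of a variable is one of the following:

- a phase that is a state $s$, together with an $s$-view;
- a phase on an instruction $s\to t$, together with a legal pair $(\phi_s,\phi_t)$.

There are at most $p^6$ views for each state, since $\dim Y_s\le3$. For every instruction, we can name its ends $s',t'$ so that the $s'$-view determines the $t'$-view on $L\times U_{t'}$. For the first identity edge of each three-edge path, take $t'$ to be its tail. For all other edges, take $t'$ to be the head.

Since $\dim(Y_{t'}/U_{t'})\le1$, at most $p^2$ choices remain for the $t'$-view. Each variable therefore has $O(p^8)$ labels. Duplicating labels gives a common alphabet of any larger size without changing $\mathrm{opt}$.

### Constraints

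Choose a uniform point $z$ and independent seeds $\omega_1,\dots,\omega_k$. Query the variables $u_i=u(z,\omega_i)$. Accept if every two queried labels satisfy both conditions below.

1. Their phases are equal or adjacent.
2. Whenever both carry an $s$-view, these views have the same value at $z$.

List one constraint for each outcome of the random choices. Repeated variables within a constraint are removed at the end of Section 5.

Encode a configuration $(s,G)$ by giving every variable the phase $s$ and the honest view of $G$. The two given assignments are the encodings of the start and target configurations. Since $m,M=O_p(\log n)$, the construction takes polynomial time for fixed $p$ and $k$.

### Completeness

Consider an edge of the configuration graph. Move the variables one at a time to the first phase of the corresponding path, then to the second, and so on. Always use the honest views of the two configurations. At every moment the phases in use are equal or adjacent, and all common views agree. Thus, if the start and target are connected, then $\mathrm{opt}=1$.

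## 5. Soundness

Fix an assignment. Suppose an instruction $\iota$ joins the states $s$ and $t$, in either direction. For a content $G$ at $s$, let $G^\iota$ be the content at $t$ obtained by applying $\iota$ or its inverse, as appropriate. For a test, put $G^\iota=G$ whether or not the test succeeds.

Legality does not force a $t$-view to be honest, even when the $s$-view is honest. The next lemma shows that such dishonest views rarely agree with one another.

**Lemma 8.** Let $B_\iota$ be the set of variables whose phase lies on $\iota$, whose $s$-view is honest for $G$, and whose $t$-view is not honest for $G^\iota$. Then
$$\Pr[u_1,u_2\in B_\iota\text{ and their }t\text{-views have the same value at }z]\le 11/p.$$

*Proof.* For $u\in B_\iota$, let $E_u\neq0$ be its $t$-view minus the honest view of $G^\iota$. Put $w=T^\top v$ if $\iota$ is affine and directed from $t$ to $s$. Otherwise put $w=v$. In both cases, $w$ is spread and belongs to $U_t$.

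The honest views of $G$ and $G^\iota$ satisfy the legality equations, except possibly the condition "$=b$" of a test. Subtracting their equations from those of $u$ gives
$$E_u(x,w)=0\qquad\text{for all }x\in L.\tag{5}$$

In the event of the lemma, $E_{u_1}$ and $E_{u_2}$ have a common value $c$ at $z$. By (4), the case $c=0$ has probability at most $3/p$.

For $c\ne0$, fix all coordinates of $z$ except $y_t$. Writing $u=u(z,\omega)$, define
$$h_{\omega,c}(y_t)=\mathbf 1[u\in B_\iota\text{ and }E_u(x,y_t)=c].$$
Multiplying $y_t$ by a nonzero scalar leaves $u$ unchanged and scales $E_u(x,y_t)$ by that scalar. Hence these $p-1$ indicators have equal means. Their supports are disjoint, so each mean is at most $1/(p-1)$.

Adding a multiple of $w$ to $y_t$ also leaves $u$ unchanged. By (5), it leaves $h_{\omega,c}$ unchanged. Lemma 4 gives
$$\sum_{c\ne0}\mathbb E_{y_t}\big(\mathbb E_\omega h_{\omega,c}(y_t)\big)^2\le\frac1{p-1}+\lambda\le\frac8p.$$
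Since $\omega_1$ and $\omega_2$ are independent, this bounds the probability of the remaining cases. ∎

For a configuration $(s,G)$, let $A(s,G)$ be the set of variables whose phase is within distance four of $s$ and whose $s$-view is honest for $G$.

**Lemma 9.** There is an absolute constant $C_0$ with the following property. Suppose the assignment has value greater than $2^{1-k}+C_0k^2/p$, and $\mu(A(s,G))>1/2$. Then some configuration $(s',G')$ equal or adjacent to $(s,G)$ has $\mu(A(s',G'))>1/2+1/p$.

*Proof.* Suppose there is no such configuration. We bound the value.

All distances below are measured from $s$ in the phase graph. A phase at distance at most six is either $s$ or lies on a unique instruction $\iota$ incident to $s$. At such a phase, call the $s$-view *correct* if it is honest for $G$. Call the other view, if present, *correct* if it is honest for $G^\iota$. Call $\iota$ *blocked* if it is a test that fails on $G$.

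Consider three exceptional events.

- **E1.** A queried label at distance at most six has an incorrect view that takes the correct value at $z$. By (4), this has probability at most $6k/p$.
- **E2.** The event of Lemma 8 occurs for some $\iota$ incident to $s$. This has probability $O(1/p)$.
- **E3.** The phase of $u_1$ lies on a blocked instruction, and its $s$-view is correct. Legality then gives $G_0(x)=b$, although $G_0-b$ is a nonzero element of $\mathcal F$. By Lemma 6, this has probability $O(1/p)$.

Define disjoint sets $X$ of variables, each with a companion set $N_X$, by the following table. Its last row is included for every unblocked instruction $\iota$ incident to $s$, and $t$ denotes the other end of $\iota$.

| $X$ | Definition | $N_X$ |
|---|---|---|
| $X_{\rm out}$ | all variables except those at distance $\le5$ with a correct $s$-view | complement of $A(s,G)$ |
| $X_{\rm in}$ | distance $\le3$, with a correct $s$-view | $A(s,G)$ |
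| $X_\iota$ | on $\iota$ at distance $4$ or $5$, with both views correct | $A(t,G^\iota)$ |

Our assumptions give $\mu(N_X)\le1/2+1/p$ in every row.

*Claim.* If the constraint accepts and no exceptional event occurs, then $u_1$ belongs to one of these sets $X$, and $u_2,\dots,u_k\in N_X$.

Because E1 does not occur, the $s$-views of the queried labels at distance at most six are either all correct or all incorrect. The same holds for the other views of queried labels on a common instruction incident to $s$. There are three cases.

1. Suppose $u_1\in X_{\rm out}$. If some $u_i$ belonged to $A(s,G)$, then $u_1$ would be at distance at most five with a correct $s$-view. This is a contradiction.
2. Suppose $u_1\in X_{\rm in}$. Then every $u_i$ is at distance at most four and has a correct $s$-view.
3. Otherwise, $u_1$ lies on some $\iota$ at distance four or five and has a correct $s$-view. Every $u_i$ then lies on $\iota$, at distance between three and six, and has a correct $s$-view. If their other views were incorrect, E2 would occur. If $\iota$ were blocked, E3 would occur. Hence $u_1\in X_\iota$. All the phases are within distance four of $t$, so every $u_i$ lies in $A(t,G^\iota)$.

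This proves the claim. The value of the assignment is therefore at most
$$\sum_X\mathbb E_z\big[X(z)N_X(z)^{k-1}\big]+O(k/p).$$

Expand the function $ab^{k-1}$ to first order around $(\mu(X),\mu(N_X))$. Its second derivatives on $[0,1]^2$ are at most $k^2$. By (3), the linear terms have mean zero and the remainder has mean $O(k^2\lambda)$. There are $O(1)$ sets $X$, so the value is at most
$$\sum_X\mu(X)\Big(\frac12+\frac1p\Big)^{k-1}+O(k^2/p)\le2^{1-k}+O(k^2/p).$$
For large enough $C_0$, this contradicts the hypothesis. ∎

**Proof of Theorem 1.** Suppose every assignment in a reconfiguration sequence has value greater than $2^{1-k}+C_0k^2/p$. We claim that for each assignment in the sequence, some configuration $(s,G)$ connected to the start has $\mu(A(s,G))>1/2$.

This holds initially. If it holds at one step, Lemma 9 supplies a configuration connected to the start whose set $A$ has measure greater than $1/2+1/p$. Changing one variable reduces this measure by at most $1/p$. The claim follows by induction.

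The last assignment encodes the target $(s^*,G^*)$. For it, $\mu(A(s,G))>1/2$ forces $s=s^*$, because distinct states are at distance at least seven. It also forces $G=G^*$. Otherwise, by Lemma 6, the honest values of $G$ and $G^*$ would agree on at most a $7/p+1/p<1/2$ fraction of points. Thus the target is connected to the start.

Finally, delete the constraints that query some variable twice. They form at most a $k^2/p$ fraction of the list, so deleting them changes every value by at most $k^2/p$. Perfect completeness is preserved.

By Bertrand's postulate, choose a prime $p=O(k^2/\varepsilon)$ with $p\ge17$ and $(C_0+1)k^2/p<\varepsilon$. Inputs in the language give $\mathrm{opt}=1$, and the others give $\mathrm{opt}<2^{1-k}+\varepsilon$. The alphabet has size $O(p^8)$. ∎

## 6. Proof of Theorem 2

Let $(u,v)$ be the variables of a uniformly random constraint, in random order. Write $\mathbb E_{uv}$ for the corresponding expectation, and let $\nu$ be the distribution of $u$. Put
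$$\delta=\frac1{10\sqrt W},\qquad T=\lceil16W/\delta\rceil.$$
For numbers $b_u\in[-1,1]$, define
$$P_u(t)=t+\min(t,1-t)\,b_u.$$
Each $P_u$ is a 2-Lipschitz distribution function on $[0,1]$.

**Lemma 10.** Among any $T$ distinct satisfying assignments there are two, $x$ and $y$, for which some choice of $(b_u)$ has the following property. For every $t\in[0,1]$, independently give each variable $u$ the label $y_u$ with probability $P_u(t)$, and $x_u$ otherwise. Then the expected value is at least $1/2+0.034/\sqrt W$.

*Proof.* Call the assignments $x^1,\dots,x^T$. Let $a_{ij}=a_{ji}$ be the probability that $(x^i_u,x^j_v)$ satisfies the random constraint. If $a_{ij}\ge\delta$ for some $i\ne j$, take that pair and $b=0$. The expected value is
$$1-2t(1-t)(1-a_{ij})\ge1/2+\delta/2.$$

Now assume $a_{ij}<\delta$ for all $i\neq j$. Since $x^j$ is satisfying, this also gives $\Pr_{u\sim\nu}[x^i_u=x^j_u]<\delta$.

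Let $\pi_u$ and $\pi_{uv}$ be the distributions of $x^i_u$ and $(x^i_u,x^i_v)$ for uniform $i$. Call a label $\alpha$ *frequent* at $u$ if $\pi_u(\alpha)\ge1/(4W)$. Define $w_u\in\mathbb R^{T\times T}$ by
$$w_u(i,j)=\begin{cases}1/(T\pi_u(\alpha))&\text{if }x_u^i=x_u^j=\alpha\text{ is frequent at }u,\\0&\text{otherwise.}\end{cases}$$
In the entrywise inner product, $\|w_u\|^2\le W$ and
$$\langle w_u,w_v\rangle=\sum_{\alpha,\beta\text{ frequent}}\frac{\pi_{uv}(\alpha,\beta)^2}{\pi_u(\alpha)\pi_v(\beta)}.$$

*Local correlation.* For a constraint on $(u,v)$, let $c$ be the probability that $(x_u^i,x_v^j)$ satisfies it for independent uniform $i,j$. Frequent pairs have $\pi_{uv}$-mass at least $1/2$, and every pair in the support of $\pi_{uv}$ satisfies the constraint. Cauchy–Schwarz gives $\langle w_u,w_v\rangle\ge1/(4c)$. The average of $c$ is at most $\delta+1/T\le2\delta$. By Jensen's inequality,
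$$\mathbb E_{uv}\langle w_u,w_v\rangle\ge1/(8\delta).\tag{6}$$

*Global correlation.* The entries of $\bar w=\mathbb E_{u\sim\nu}w_u$ are nonnegative and sum to at most $T$. Its off-diagonal entries are at most $4W\delta/T$, and its diagonal entries are at most $4W/T$. Hence
$$\|\bar w\|^2\le4W\delta+16W^2/T\le5W\delta.\tag{7}$$

*Rounding.* Let $g$ be a standard Gaussian vector and $\zeta$ an independent standard Gaussian scalar. Set
$$r_u=\mathbb E_\zeta\,\mathrm{sign}\Big(\langle g,w_u\rangle/\sqrt W+\zeta\sqrt{1-\|w_u\|^2/W}\Big).$$
For any two variables, possibly equal, put $\rho=\langle w_u,w_v\rangle/W\in[0,1]$. Sheppard's formula gives $\mathbb E_g\,r_ur_v=(2/\pi)\arcsin\rho$, which lies between $2\rho/\pi$ and $\rho$. By (6) and (7), some $g$ satisfies
$$\mathbb E_{uv}r_ur_v-(\mathbb E_\nu r)^2\ge\frac{1}{4\pi\delta W}-5\delta>\frac{0.2957}{\sqrt W}.$$

Put $b_u=(r_u-\mathbb E_\nu r)/2$. Then $\mathbb E_\nu b=0$ and $\mathbb E_{uv}b_ub_v\ge\gamma:=0.0739/\sqrt W$.

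Take any two of the assignments. A constraint can fail only if its variables take their labels from different assignments. With $\tau=\min(t,1-t)$, the average probability of this is at most
$$2\tau(1-\tau)-2\gamma\tau^2\le\frac1{2(1+\gamma)}\le\frac12-\frac{0.034}{\sqrt W}.\qquad∎$$

Put $J=\lceil1000\sqrt W\rceil$ and $\eta=1/(4J^3)$. Call a variable $u$ *heavy* if $\nu(u)>\eta$, and *light* otherwise. Any $K=TW^{1/\eta}$ distinct satisfying assignments include $T$ that agree on all heavy variables. Apply Lemma 10 to these. Switch each light variable from $x_u$ to $y_u$ at an independent random time with distribution function $P_u$.

Changing $u$ changes the value by at most $2\nu(u)$. By the Efron–Stein inequality, the value at a fixed time has variance at most $\sum_{u\text{ light}}\nu(u)^2\le\eta$. The total $\nu$-weight switched during an interval of length $1/J$ has mean at most $2/J$ and variance at most $\eta$.

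Apply Chebyshev's inequality to the values at the $J$ times $j/J$, for $0\le j<J$, and to the weights switched in the $J$ following intervals. With probability at least $1-2J\cdot\eta J^2=1/2$, none of these quantities deviates from its mean by more than $1/J$. In that event, every intermediate assignment has value at least
$$\frac12+\frac{0.034}{\sqrt W}-\frac7J>\frac12+\frac1{40\sqrt W}.$$

Join two satisfying assignments if one can be transformed into the other, changing each variable at most once, while the value stays at least $1/2+1/(40\sqrt W)$. We have shown that this graph has no independent set of size $K$.

If $\mathrm{opt}=1$, the two given assignments are connected in this graph. A shortest path between them has fewer than $2K$ vertices, because its alternate vertices are independent. For an instance with $n$ variables, this gives a reconfiguration sequence of at most $2Kn=O_W(n)$ steps with the required value. Such a sequence is an NP witness, and none exists for a NO instance. ∎

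## 7. Proof of Theorem 3

A *table over* a finite set $\Omega$ is a function $\mathbb F_2^\Omega\to\mathbb F_2$, stored as one Boolean variable per entry. The *dictator* of $a\in\Omega$ is the table $x\mapsto x_a$.

### Tests

Let $\Sigma$ be the input alphabet. For each input variable $u$, create a selector bit $s_u$ and two tables $f_u^0,f_u^1$ over $\Sigma$. For each input constraint $e=(u,v)$ with relation $R\subseteq\Sigma^2$, and each $(i,j)\in\{0,1\}^2$, create a table $g=g_e^{ij}$ over $R$.

Let $\pi_1,\pi_2:R\to\Sigma$ be the projections. For uniform $x,x'\in\mathbb F_2^R$ and $z\in\mathbb F_2^\Sigma$, use the following tests.

1. With weight 14, test $g(x)+g(x')=g(x+x')$.
2. With weight 5, test that $g(x^1),g(x^2),g(x^3)$ are not all equal. Here each coordinate of $(x^1,x^2,x^3)$ is an independent uniform nonconstant triple.
3. With weight 4, test $f_u^i(z)=g(x)+g(x+z\circ\pi_1)$.
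4. With weight 4, test $f_v^j(z)=g(x)+g(x+z\circ\pi_2)$.

For $(\alpha,\beta)\in R$, the dictators of $\alpha$, $\beta$ and $(\alpha,\beta)$ pass all the tests.

**Lemma 11.** Let $\alpha$ and $\beta$ index nearest dictators to $f_u^i$ and $f_v^j$. If $(\alpha,\beta)\notin R$, then the weighted sum of the rejection probabilities is at least one.

*Proof.* Let $\delta$ be the distance from $g$ to a nearest linear function $\sum_{a\in S}x_a$. Test 1 rejects with probability at least $\delta$ [BCHKS].

Suppose $|S|\ne1$. Test 2 rejects that linear function with probability $\frac14+\frac34(-\frac13)^{|S|}\ge\frac29$. Each query is uniform, so it rejects $g$ with probability at least $\frac29-3\delta$. Since $5\ge14/3$, the weighted sum is at least $14\delta+\frac{14}3(\frac29-3\delta)>1$.

Otherwise $S=\{(a,b)\}$ with $(a,b)\in R$. By symmetry, assume $a\ne\alpha$. Distinct dictators are at distance $1/2$, so $f_u^i$ is at distance at least $1/4$ from the dictator of $a$. Test 3 rejects with probability at least $1/4-2\delta$. The weighted sum is at least $14\delta+4(1/4-2\delta)\ge1$. ∎

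### Clauses and binary constraints

Write each outcome of a parity test as four 3-clauses, and each outcome of test 2 as two 3-clauses. Append the literals $s_u\ne i$ and $s_v\ne j$ to every clause. Give the clause the weight of its test times the probability of the outcome, and delete tautologies. The total weight for each $(e,i,j)$ is at most $56+10+16+16=98$.

For each clause, take a tree with three internal nodes of degree three, whose five leaves are the literals. Each internal node is a ternary variable that points to one of its neighbours. Put a binary constraint, with the weight of the clause, on each of the seven edges:

- two internal nodes may not point to each other;
- an internal node may point to a leaf only if its literal is true.

If the clause is false, following the pointers shows that one of these constraints fails. If it is true, orienting the tree toward a true leaf satisfies them all.

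For Boolean variables, let the third symbol duplicate $1$. The weights have a common denominator depending only on $W$, so we can replace them by repetitions. The total weight per input constraint is at most $4\cdot98\cdot7=2744$.

Encode a satisfying input assignment by setting all selectors to zero, all tables to the corresponding dictators, and each tree toward a true leaf.

### Soundness

Decode $u$ as the index of a nearest dictator to $f_u^{s_u}$, breaking ties in a fixed order. One step changes at most one decoded label. Every output sequence therefore decodes to an input sequence.

By Lemma 11, each input constraint violated by the decoded assignment contributes violated weight at least one. Hence $1-\mathrm{opt}'\ge(1-\mathrm{opt})/2744$.

### Completeness

Consider a step between satisfying input assignments that changes $u$. Rewrite $f_u^1$ and all incident constraint tables whose $u$-index is $1$. Every affected clause contains the true literal $s_u\ne1$. Next flip $s_u$, rewrite the tables with $u$-index $0$, and flip $s_u$ back. All clauses remain true throughout.

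For each single-bit change, every non-tautological clause has a literal that is true both before and after the change. Before changing the bit, reorient the clause's tree toward that literal. To do so, update the nodes on the path between the old and new chosen leaves, starting at the new leaf's end. No constraint is violated. At the end, reorient the trees in the same way to match the target encoding. Thus $\mathrm{opt}=1$ implies $\mathrm{opt}'=1$. ∎
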